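\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Mbar}{\overline{\mathrm{M}}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
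\newtheorem{mainth}{Theorem}
\newtheorem{mainprop}[mainth]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Indeterminacy loci of iterate maps on projective spaces]
{Dimensions of the indeterminacy loci of iterate maps for rational self-maps of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{dynamical moduli, iterate maps, indeterminacy locus, dimension, log canonical threshold}


\begin{abstract}
Let $d,n\ge 2$. The $n$th iteration defines a rational map on the compactified moduli space of degree $d$ self-maps of $\bP^N$. For $N=1$, Kiwi and Nie identified its indeterminacy locus, and Okuyama proved their conjecture that the semistable maps with unstable $n$th iterate have codimension $d$. We identify the indeterminacy locus for every $N$ in every characteristic. For $N\ge 2$, in characteristic $0$ and for $d\ge d_0(N)$, we compute its dimension exactly for every $n$. We show that the semistable maps with unstable $n$th iterate then have codimension at least $\binom{d+N+1}{N}-\binom{N+1}{2}-1$, and we find all $n$ for which equality holds. The dimension formula can fail when $d$ is small compared with $N$. For $N=1$, in every characteristic, we refine Okuyama's theorem by describing the whole top-dimensional part of the locus.
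\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Dynamical moduli of projective spaces}

Let $k$ be an algebraically closed field, and let $N\ge 1$ and $d,n\ge 2$. Write $S_e$ for the space of forms of degree $e$ in $x_0,\ldots,x_N$, and set $V_e=S_e^{N+1}$. An element $F=(F_0,\ldots,F_N)$ of $V_d$ is a homogeneous self-map of $\bA^{N+1}$. It has an $n$th iterate $F^n\in V_{d^n}$ and a Jacobian determinant $J_F$.

The group $G=\SL_{N+1}$ acts on $V_e$ by conjugation. We call an element \emph{null} if all homogeneous invariants of positive degree vanish on it, that is, if it is zero or unstable. The GIT quotient
\begin{gather*}
 q:V_d^{\sst}\to\Mbar^N_d:=\Proj k[V_d]^G
\end{gather*}
compactifies the moduli space of degree $d$ endomorphisms of $\bP^N$ (see \cite{Silverman,Levy}). The map $F\mapsto F^n$ induces rational maps
\begin{gather*}
 \Psi_{d,n}:\bP(V_d)\dashrightarrow\bP(V_{d^n})\quad\text{and}\quad
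 \Phi_{d,n}:\Mbar^N_d\dashrightarrow\Mbar^N_{d^n},
\end{gather*}
with indeterminacy loci $I(\Psi_{d,n})$ and $I(\Phi_{d,n})$. We study the cones
\begin{gather*}
 I_{d,n}:=\{F\in V_d:F^n=0\},\qquad
 Z_{d,n}:=\{F\in V_d:F^n\text{ is null}\},\\
 C_{d,n}:=(Z_{d,n}\cap V_d^{\sst})\setminus I_{d,n}.
\end{gather*}
The first two are closed, and $C_{d,n}$ consists of the semistable maps whose $n$th iterate is defined and unstable. Codimensions are taken in $V_d$ or in $\Mbar^N_d$, as appropriate.

\subsection{Dimensions of the indeterminacy loci}

For $N=1$ and $k=\mathbb{C}$, DeMarco \cite{DeMarco} showed that $I(\Psi_{d,n})=\bP(I_{d,n})$ and that this locus is independent of $n$. Kiwi and Nie \cite[Theorem A]{KN} showed that $I(\Phi_{d,n})=q(Z_{d,n}\cap V_d^{\sst})$, which answered a question in \cite{DeMarcoJAMS}. Okuyama \cite{Okuyama} extended both results to every $k$ and proved the conjecture of Kiwi and Nie that $\codim C_{d,n}=d$. He also computed $\dim q(C_{d,n})$. Both this dimension and $\dim I(\Phi_{d,n})$ are at most $d-2$, and they attain this bound exactly when $d$ is even, or when $d\ge 5$ is odd and $(4/d)^n<1/(d-3)$.

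For $N\ge 2$, the stability of particular maps has been studied (see \cite{LS}), but we know of no earlier computation of these dimensions. To state ours, set $D_i:=\binom{d+i}{i}$ and
\begin{gather}
 c_{N,n}:=(r+1)D_r+\sum_{i=r+1}^N(D_i-i),\quad\text{where } r:=\max\{N+1-n,0\}.\label{eq:c}
\end{gather}
Thus $c_{N,n}=\binom{d+N+1}{N}-\binom{N+1}{2}$ for $n\ge N+1$. With $E_i:=\{x_{i+1}=\cdots=x_N=0\}\subset\bA^{N+1}$, we introduce the linear spaces of triangular maps
\begin{gather*}
 T_r:=\{F\in V_d:F_i\text{ vanishes on }E_{\max\{i,r\}}\text{ for every }i\},\qquad
 Y:=T_0+k\cdot(0,\ldots,0,x_N^d).
\end{gather*}
Finally, define integers $e_n$ by
\begin{gather}
 e_n=d^n\quad(0\le n<N),\qquad e_n=(d-1)(e_{n-1}+\cdots+e_{n-N})\quad(n\ge N).\label{eq:e}
\end{gather}

\begin{mainth}\label{th:main}
Let $\operatorname{char}k=0$ and $N\ge 2$. There is $d_0(N)$ such that the following hold for every $d\ge d_0(N)$ and every $n\ge 2$.
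\begin{enumerate}[(i)]
\item We have $\codim I_{d,n}=c_{N,n}$, and $G\cdot T_r$ is the only irreducible component of $I_{d,n}$ of this codimension.
\item We have
\begin{gather*}
 \codim Z_{d,n}=\codim I(\Phi_{d,n})=
 \begin{cases}
 c_{N,n}&\text{if }(N+1)e_n>Nd^n,\\
 c_{N,n}-1&\text{if }(N+1)e_n\le Nd^n.
 \end{cases}
\end{gather*}
If $n\le N+1$, the only top-dimensional component of $Z_{d,n}$ is $G\cdot T_r$. If $(N+1)e_n\le Nd^n$, the only one is $G\cdot Y$.
\item Both $\codim C_{d,n}$ and $\codim q(C_{d,n})$ are at least
\begin{gather}
 \binom{d+N+1}{N}-\binom{N+1}{2}-1,\label{eq:KN}
\end{gather}
and each of them equals this number if and only if $(N+1)e_n\le Nd^n$.
\end{enumerate}
\end{mainth}

For $N=1$, the number \eqref{eq:KN} is $d$, the codimension in the theorem of Okuyama. The integer $e_n$ counts the words of length $n$ in $d$ letters in which a given letter never occurs $N$ times in a row. Hence $e_n/d^n$ is nonincreasing, and
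\begin{gather}
 1-nd^{-N}\le e_n/d^n\le(1-d^{-N})^{\lfloor n/N\rfloor}.\label{eq:runs}
\end{gather}
So the second case of (ii) holds exactly from some $n$ of order $d^N$ onward. For example, when $N=2$, the codimension of $I(\Phi_{d,n})$ is $(d^2+7d+2)/2$ for $n=2$. It is $(d^2+5d)/2$ for $n\ge 3$ as long as $3e_n>2d^n$, and $(d^2+5d)/2-1$ for all larger $n$.

A lower bound on $d$ that grows with $N$ is necessary.

\begin{mainprop}\label{th:small}
If $N\ge 3$ and $2\le d\le(N-1)^2$, then $\codim Z_{d,2}\le\codim I_{d,2}<c_{N,2}$.
\end{mainprop}

Our proof does not give an explicit $d_0(N)$, and it uses characteristic $0$ in an essential way. We do not determine $\codim C_{d,n}$ when $(N+1)e_n>Nd^n$; there we only get the lower bound $c_{N,n}$.

For $N=1$ we obtain a refinement of \cite[Theorem 1 and Corollary 4]{Okuyama} in every degree and characteristic. A point $[F]\in\bP(V_d)$ induces a rational function $g$ of degree $\le d$. The zeros of $\gcd(F_0,F_1)$ are its \emph{holes}, and their multiplicities are their \emph{depths}. Consider the following sets of points $[F]$ that have exactly one hole $a$.
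\begin{itemize}
\item $X_m$, for $2\le m\le d-1$ with $d-m$ odd: the hole has depth $(d+1-m)/2$ and is a fixed point of $g$ of local degree $m$.
\item $X_0$, for odd $d$: the hole has depth $(d+1)/2$, and $g(a)\ne a$.
\item $W_p$, for even $d$: the hole has depth $d/2$ and exact period $p$, and $g$ has local degree $1$ at $a$.
\end{itemize}

\begin{mainth}\label{th:line}
Let $N=1$ and $d,n\ge 2$, and let $k$ have any characteristic. Each $X_m$ is irreducible of dimension $d+1$, and each nonempty $W_p$ has pure dimension $d+1$. The locus $\bP(C_{d,n})$ is the union of
\begin{enumerate}[(a)]
\item the sets $X_m$ with $m\ge 2$ and $(d+1-m)m^n\le d^n$,
\item the set $X_0$ if $d$ is odd, or the sets $W_2,\ldots,W_n$ if $d$ is even, and
\item a set of dimension $\le d$.
\end{enumerate}
For odd $d$, the irreducible components of $I(\Phi_{d,n})$ of dimension $d-2$ correspond bijectively to the even integers $m$ with $4\le m\le d-1$ and $(d+1-m)m^n\le d^n$.
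\end{mainth}

Okuyama's condition $(4/d)^n<1/(d-3)$ is the condition for $m=4$. Our last result extends \cite[Theorem A]{KN} and \cite[Theorem 3]{Okuyama} to all dimensions.

\begin{mainth}\label{th:indet}
For every $N\ge 1$ and $d,n\ge 2$, in every characteristic,
\begin{gather*}
 I(\Psi_{d,n})=\bP(I_{d,n})\quad\text{and}\quad I(\Phi_{d,n})=q(Z_{d,n}\cap V_d^{\sst}).
\end{gather*}
\end{mainth}

For $N=1$, the basic tool is the depth--multiplicity inequality of \cite[\S3]{KN} and \cite[Lemma 3.1]{Okuyama}. For $N\ge 2$ we replace it with a bound on the log canonical threshold of $J_F$. The Jacobian formula for log discrepancies that gives this bound is familiar in dynamics from the work of Favre and Jonsson \cite{FJ}; see \cite{LM} for thresholds of ramification divisors of endomorphisms. Our main step is Proposition \ref{th:relation}: in a family of small codimension, a very singular Jacobian must come from an approximate \emph{linear} relation among the $F_i$.

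Section \ref{sec:background} collects the background, and Section \ref{sec:key} contains the key estimates. Theorem \ref{th:main} is proved in Sections \ref{sec:nil}--\ref{sec:threshold}. Proposition \ref{th:small} and Theorem \ref{th:line} are proved in Section \ref{sec:line}. The Appendix proves Theorem \ref{th:indet} without using any of the dimension computations.

\section{Background}\label{sec:background}

In Sections \ref{sec:background}--\ref{sec:threshold}, the field $k$ has characteristic $0$. We fix an algebraically closed extension $\Omega$ of $k$ of infinite transcendence degree, and forms have coefficients in $\Omega$.

\subsection{Divisorial valuations}

A \emph{valuation} means $v=c\cdot\ord_E$, where $c>0$ and $E$ is a prime divisor on a smooth model $X$ over $\bP^N_\Omega$. Its log discrepancy is $A(v)=c(1+\ord_EK_{X/\bP^N})$. For $P\in S_e$ we set $v(P)=v(P/x_i^e)$, where $x_i$ does not vanish identically on the center of $v$. The valuation of a tuple or of a matrix is the least valuation of its entries. For a form or a tuple of forms $P$, the number
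\begin{gather*}
 \lambda(P):=\sup_v v(P)/A(v)
\end{gather*}
is the reciprocal of the log canonical threshold. We use the following known facts.

\smallskip
(V1) On a smooth variety, $\lambda$ of a hypersurface is at most its largest multiplicity \cite[Lemma 8.10]{Kollar}. In particular, $\lambda(P)\le\deg P$ for $P\ne0$.

\smallskip
(V2) Let $P=x^aP_1$, where the linear form $x$ does not divide $P_1$, and let $H=\{x=0\}$. If $H$ contains the center of $v$, inversion of adjunction \cite[Theorem 7.5]{Kollar} gives $v(P)\le av(x)+\lambda(P_1|_H)(A(v)-v(x))$. Together with (V1), this yields, for every $v$,
\begin{gather}
 v(P)\le av(x)+(\deg P)\bigl(A(v)-v(x)\bigr).\label{eq:adj}
\end{gather}

(V3) Let $z_1,\ldots,z_N$ be affine coordinates whose origin lies on the center of $v$. For $0\ne f\in\Omega[z]$, let $\ini(f)$ be the lexicographically least exponent in $f$. A one-parameter torus degenerates $f$ to $z^{\ini(f)}$. So semicontinuity of the threshold \cite[Theorem 3.1]{DK} gives $v(f)\le A(v)\max_i\ini(f)_i$.

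\smallskip
(V4) Let $0\ne P\in S_e$ have log canonical threshold $c$ on $\bA^{N+1}$, and let $m$ be the codimension of the non-klt locus of $(\bA^{N+1},c\cdot\{P=0\})$. Then $c\ge m/e$ by \cite[Theorem 0.2]{dFEM}. If $\lambda(P)>e/2$, it follows that $m=1$. Hence $P$ has a factor of multiplicity $\ge\lambda(P)$, and this factor is linear.

\smallskip
(V5) For a dominant generically finite morphism $f$ of smooth varieties, $A(f_*v)=A(v)+v(J_f)$; see the proof of \cite[Proposition 5.20]{KM}. Let $F\in V_d(\Omega)$ with $J_F\ne0$, and let $v'$ be the push-forward of $v$ by the induced rational self-map of $\bP^N$. In affine charts the Jacobian of this map is $\pm J_F/(dF_i^{N+1})$. Hence
\begin{gather}
 A(v')+(N+1)v(F)=A(v)+v(J_F),\qquad v(P\circ F)=v'(P)+(\deg P)v(F).\label{eq:push}
\end{gather}

\subsection{The numerical criterion}

By the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}, which holds in every characteristic, $F\in V_e$ is null if and only if the following holds after a conjugation. There is a nonzero $w\in\mathbb{Z}^{N+1}$ with $\sum w_i=0$ such that
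\begin{gather}
 \langle w,\alpha\rangle>w_i\quad\text{whenever }x^\alpha\text{ occurs in }F_i.\label{eq:HM}
\end{gather}
The weak inequality characterizes the $F$ that are not stable. The monomial valuation with weights $w_i-\min w$ has log discrepancy $-(N+1)\min w$. Evaluating it on $F$, we get
\begin{gather}
 F\text{ null}\ \Rightarrow\ \lambda(F)>\frac{e-1}{N+1},\qquad
 F\text{ not stable}\ \Rightarrow\ \lambda(F)\ge\frac{e-1}{N+1}.\label{eq:null}
\end{gather}

\begin{lemma}\label{th:jac}
If $F\in Z_{d,n}(\Omega)$, then $\lambda(J_F)>d-2$, where $\lambda(0)=\infty$.
\end{lemma}

\begin{proof}
Otherwise $A(v')+(N+1)v(F)\le(d-1)A(v)$ for every $v$, by \eqref{eq:push}. If $(N+1)\lambda(F^j)\le d^j-1$, which is true for $j=0$, then
\begin{gather*}
 (N+1)v(F^{j+1})=(N+1)\bigl(v'(F^j)+d^jv(F)\bigr)\le d^j(d-1)A(v)\le(d^{j+1}-1)A(v).
\end{gather*}
By induction and \eqref{eq:null}, no iterate of $F$ is null.
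\end{proof}

\subsection{Generic points and asymptotic notation}

For a tuple $P$ of forms over $\Omega$, let $\cd P$ be the number of its coefficients minus the transcendence degree of the field they generate over $k$. An irreducible subvariety of $V_d$ of codimension $c$ has a generic point $F\in V_d(\Omega)$ with $\cd F=c$. We have $\cd(P,Q)\ge\cd P+\cd Q$, and discarding coefficients does not increase $\cd$. If the entries of a linear change of coordinates generate a field of transcendence degree $\tau$, that change alters $\cd$ by at most $\tau$.

Derivations $\partial\in\Der_k\Omega$ act on forms and on rational functions through their coefficients. Since the characteristic is $0$,
\begin{gather}
 \text{the $\Omega$-vector space }\{\partial P:\partial\in\Der_k\Omega\}\text{ has codimension }\cd P.\label{eq:tangent}
\end{gather}

We set $D:=D_N=\dim S_d$. To prove a statement for all large $d$, we consider a sequence of counterexamples with $N$ fixed and $d\to\infty$, and we pass to subsequences freely. All other data, \emph{including $n$}, may vary along the sequence. The symbols $o(\cdot)$, $O(\cdot)$ and $\lim$ refer to this sequence.

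\section{Key estimates of codimensions}\label{sec:key}

Let $v$ be a valuation with $A(v)=1$, and let $\cO_v$ be its valuation ring. We work in a standard affine chart that meets the center of $v$, with coordinates $z_1,\ldots,z_N\in\cO_v$. We identify $S_e$ with the polynomials of degree $\le e$ in $z$, and we write $\partial_j=\partial/\partial z_j$.

\begin{lemma}\label{th:der}
Let $f\in\Omega(z)$.
\begin{enumerate}[(i)]
\item We have $v(\partial_jf)\ge v(f)-1$ for every $j$, and $v(\partial f)\ge v(f)-1+\sum_iv(z_i)$ for every $\partial\in\Der_k\Omega$.
\item If $v(\partial_jf)\ge t>0$ for every $j$, then $v(f-c)\ge t$ for some $c\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer, and let $y_2,\ldots,y_N\in\cO_v$ lift a transcendence basis of the residue field. Then $\cO_v$ is essentially \'etale over $\Omega[\pi,y]$. Put $\delta_1=\pi\,\partial/\partial\pi$ and $\delta_j=\partial/\partial y_j$ for $j\ge2$. Let $\tilde\partial$ be the extension of $\partial|_\Omega$ that kills $\pi$ and all $y_j$. None of these derivations lowers $v$.

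The matrix $(\delta_jz_i/z_i)$ has entries in $\cO_v$, and its determinant has valuation $a=A(v)-\sum_iv(z_i)$. By Cramer's rule, each $z_i\partial_i$ lowers $v$ by at most $a$. The same then holds for $\partial=\tilde\partial-\sum_i(\tilde\partial z_i/z_i)z_i\partial_i$. This proves (i).

In (ii), the chain rule shows that $\partial f/\partial\pi$ and all $\partial f/\partial y_j$ have valuation $\ge t$. For every $g\ne0$ with $v(g)\ne0$ we have $v(\partial g/\partial\pi)=v(g)-v(\pi)$. Hence $f\in\cO_v$. Its residue has zero differential, so it is a constant $c$. Apply the last equality to $g=f-c$, unless $f=c$.
\end{proof}

Let $\chi_v(e,t)$ be the codimension of $\{f\in S_e:v(f)\ge t\}$ in $S_e$. We estimate it by degenerating to monomials, as is done for colengths in \cite[\S2]{dFEM}. The strict inequality in (ii) below fails for $N=1$.

\begin{lemma}\label{th:profile}
After passing to a subsequence, there is a continuous nondecreasing function $\Theta$ on $[0,1]$ with $\Theta(0)=0$, $\Theta(1)=1$ and $\Theta>0$ on $(0,1]$, which has the following properties.
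\begin{enumerate}[(i)]
\item If $m\in\{1,2\}$ and $t/d\to\sigma\in[0,1]$, then $\chi_v(md,t)\ge\bigl(m^N\Theta(\sigma/m)-o(1)\bigr)D$.
\item If $N\ge2$, if $\sigma_0+\cdots+\sigma_N\ge1$ with $\sigma_i\in[0,1]$, and if at least two $\sigma_i$ are positive, then $\sum_i\Theta(\sigma_i)>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates as in (V3). The set of vectors $\ini(f)-v(f)(1,\ldots,1)\in\bR^N$ is closed under addition and misses the open negative orthant. Its convex hull misses that orthant too, since convex combinations can be approximated by rational ones. By separation, there are $b_1,\ldots,b_N\ge0$ with sum $1$ such that $v(f)\le\langle b,\ini(f)\rangle$ for every $f\ne0$. Counting initial exponents, we get
\begin{gather*}
 \chi_v(e,t)\ge\#\{\alpha\in\mathbb{Z}_{\ge0}^N:|\alpha|\le e,\ \langle b,\alpha\rangle<t\}.
\end{gather*}
We may assume that $b$ converges. We now denote its limit by $b$, and we set $b_0=0$. On the simplex $\Delta=\{\alpha\in\bR_{\ge0}^{N+1}:\sum\alpha_j=1\}$ with the uniform probability measure, put $L_i(\alpha)=\sum_jb_j\alpha_{i+j}$, with indices modulo $N+1$. These are nonconstant affine functions with sum $1$. They have a common distribution function $\Theta$, which has the stated general properties and satisfies (i).

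In (ii), the sets $B_i=\{L_i\le\sigma_i\}$ cover $\Delta$, so $\sum\Theta(\sigma_i)\ge1$. Suppose that equality holds, and that, say, $\sigma_0,\sigma_1>0$. Then the $B_i$ overlap only in sets of measure zero, and $0<\Theta(\sigma_0)<1$. So $L_0(\alpha)=\sigma_0$ at some interior point $\alpha$. No $B_i$ contains a neighborhood of $\alpha$, so $L_i(\alpha)\ge\sigma_i$ for all $i$. Since $\sum L_i=1\le\sum\sigma_i$, all these inequalities are equalities. Each of the $N+1\ge3$ sets $B_i$ then fills half of a small ball about $\alpha$, which is impossible.
\end{proof}

For $f\in\Omega(z)$, let $\rho(f)$ be the row vector $(f,\partial_1f,\ldots,\partial_Nf)$. Put $R=\lfloor\sqrt d\rfloor$.

\begin{lemma}\label{th:operator}
Let $\xi\in\Omega(z)^{N+1}$ be a column vector with $v(\xi)=0$, and let $\ell_0,\ldots,\ell_N\in\Omega(z)$. Let $L$ be an $\Omega$-subspace of $\sum_i\ell_iS_d$ such that $v(\rho(f)\xi)\ge t$ for every $f\in L$. Then $\{f\in L:v(f)\ge t-R\}$ has codimension $o(D)$ in $L$.
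\end{lemma}

\begin{proof}
If $v(\xi_j)>1$ for all $j\ge1$, then $v(\xi_0)=0$ and $v(\rho(f)\xi)=v(f)$ by Lemma \ref{th:der}, and the claim is clear. Otherwise choose $j\ge1$ with $v(\xi_j)\le1$ minimal, and put $\cP f=\rho(f)\xi/\xi_j$. This operator lowers $v$ by at most $1$, and $\cP(z_jf)=z_j\cP f+f$. Moreover $v(\cP^af)\ge t-a$ for $f\in L$ and $a\ge1$.

Suppose that $\sum_{i=0}^mz_j^if_i=0$ with $f_i\in L$ and $m\le R$. Applying $\cP^m$ expresses $m!f_m$ as an $\cO_v$-combination of the $\cP^af_i$ with $1\le a\le m$. So $v(f_m)\ge t-R$. Thus, if $L'$ is a complement in $L$ of the subspace in the statement, the sum $L'+z_jL'+\cdots+z_j^RL'$ is direct. It lies in $\sum_i\ell_iS_{d+R}$, so $(R+1)\dim L'=O(D)$.
\end{proof}

For $F\in V_d(\Omega)$, let $t_i\in[0,\infty]$ be the largest value of $v(\rho(F_i)-\eta)$, where $\eta$ runs over the $\Omega(z)$-span of $\rho(F_0),\ldots,\rho(F_{i-1})$. Then $t_0\le v(F_0)$. By row reduction, $t_0+\cdots+t_i$ is the least valuation of a maximal minor of the matrix with rows $\rho(F_0),\ldots,\rho(F_i)$. In particular, Euler's identity gives $t_0+\cdots+t_N=v(J_F)$.

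\begin{lemma}\label{th:cost}
With $\sigma_i=\lim\min\{t_i/d,1\}$, we have
\begin{gather*}
 \cd(F_0,\ldots,F_i)-\cd(F_0,\ldots,F_{i-1})\ge\bigl(\Theta(\sigma_i)-o(1)\bigr)D.
\end{gather*}
\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be generated over $k$ by the coefficients of $F_0,\ldots,F_{i-1}$. By \eqref{eq:tangent}, the left side is the codimension of $L=\{\partial F_i:\partial\in\Der_K\Omega\}$ in $S_d$. Choose $\xi\in K(z)^{N+1}$ with $v(\xi)=0$ and $\rho(F_j)\xi=0$ for all $j<i$. Then $v(\rho(F_i)\xi)\ge t:=\min\{t_i,d\}$. For $\partial\in\Der_K\Omega$, the function $\rho(\partial F_i)\xi=\partial(\rho(F_i)\xi)$ has valuation $\ge t-1$. By Lemma \ref{th:operator}, $\codim L\ge\chi_v(d,t-1-R)-o(D)$. Now apply Lemma \ref{th:profile}(i).
\end{proof}

\begin{corollary}\label{th:tame}
If $f\in S_d$ and $\cd f=o(D)$, then $\lambda(f)=o(d)$. If $F\in V_d(\Omega)$ and $\cd F-\cd F_0=o(D)$, then $v(J_F)\le v(F_0)+o(d)A(v)$, uniformly in $v$.
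\end{corollary}

\begin{proof}
If either claim fails, choose for each $d$ a valuation with $A(v)=1$ that violates it by a fixed positive multiple of $d$. In the first case, \eqref{eq:tangent} and Lemma \ref{th:der} give $\cd f\ge\chi_v(d,v(f)-1)$, which is not $o(D)$. In the second case, $\sigma_i>0$ for some $i\ge1$, which contradicts Lemma \ref{th:cost}.
\end{proof}

\begin{proposition}\label{th:relation}
Let $N\ge2$. Suppose that $\cd F\le(1+o(1))D$ and $v(J_F)\ge(1-o(1))d$, where $A(v)=1$. After the components are reordered, $F':=(F_0,\ldots,F_{N-1})$ satisfies $\cd F'=o(D)$, and there are constants $c_i\in\Omega$ such that
\begin{gather*}
 v\Bigl(F_N-\sum_{i<N}c_iF_i\Bigr)\ge(1-o(1))d.
\end{gather*}
\end{proposition}

\begin{proof}
We have $\sum\sigma_i\ge1$, and $\sum\Theta(\sigma_i)\le1$ by Lemma \ref{th:cost}. By Lemma \ref{th:profile}(ii), one $\sigma_i$ is $1$ and the others are $0$. Move that component to the last place. This does not increase the $t_j$ of the other components. So now $t_0+\cdots+t_{N-1}=o(d)$ and $t_N\ge(1-o(1))d$. Lemma \ref{th:cost} for $i=N$ gives $\cd F'=o(D)$.

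Write $f\approx g$ if $v(f-g)\ge(1-o(1))d$. This relation is preserved by all $\partial_j$ and all $\partial\in\Der_k\Omega$, and by multiplication by functions of valuation $\ge-o(d)$. The errors below are uniform in $\partial$.

Let $M$ be the $N\times(N+1)$ matrix with rows $\rho(F_i)$, $i<N$. It has a maximal minor of valuation $o(d)$, so it has a right inverse $M^+$ with $v(M^+)\ge-o(d)$. By the definition of $t_N$, there is a row vector $\ell\in\Omega(z)^N$ with
\begin{gather}
 \ell M\approx\rho(F_N).\label{eq:ell}
\end{gather}
Multiplication by $M^+$ shows that $v(\ell)\ge-o(d)$. Let $M'$ be the $N\times(N+1)$ matrix with rows $(0,\partial_1\ell_i,\ldots,\partial_N\ell_i)$. It suffices to show that $M'\approx0$. Indeed, Lemma \ref{th:der}(ii) then gives constants $c_i\approx\ell_i$, and the first entry of \eqref{eq:ell} gives the conclusion.

\smallskip
\emph{Step 1: differentiating the relation.} For $P\in V_d(\Omega)$, set $\theta(P)=\sum_{i<N}\ell_iP_i-P_N$, and put $\Lambda=\theta(V_d(\Omega))\supset S_d$. We regard $F'$ as a row vector. Let $\delta$ be one of the $\partial_j$ or an element of $\Der_k\Omega$. Applying $\delta$ to \eqref{eq:ell} and using the Leibniz rule, we obtain
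\begin{gather}
 (\delta\ell)M+\rho\bigl(\theta(\delta F)\bigr)\approx(\delta F')M'.\label{eq:diff}
\end{gather}
By \eqref{eq:ell}, $\theta(\partial_jF)\approx0$. So \eqref{eq:diff} for $\delta=\partial_1,\ldots,\partial_N$ says that all rows but the first of $M'^{\tp}M-M^{\tp}M'$ are $\approx0$. This matrix is skew-symmetric, so it is $\approx0$. Multiplying on the left by $(M^+)^{\tp}$, we get
\begin{gather}
 M'\approx BM,\quad\text{where }B:=(M'M^+)^{\tp}\text{ and }v(B)\ge-o(d).\label{eq:B}
\end{gather}
The matrix $B$ plays the role of a second fundamental form. It remains to show that $B\approx0$.

\smallskip
\emph{Step 2: an upper bound for $\Lambda$.} Choose $\xi$ with $M\xi=0$ and $v(\xi)=0$. By \eqref{eq:diff} and \eqref{eq:B}, $\rho(\theta(\partial F))\xi\approx0$ for every $\partial\in\Der_k\Omega$. By Lemma \ref{th:operator}, there is a subspace $\cD\subset\Der_k\Omega$ of codimension $o(D)$ on which $\theta(\partial F)\approx0$. For $\partial\in\cD$, multiplying \eqref{eq:diff} by $M^+$ gives $\partial\ell\approx(\partial F')B$. Hence, for $\partial,\partial'\in\cD$,
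\begin{gather*}
 0\approx\partial\bigl(\theta(\partial'F)\bigr)\approx(\partial F')B(\partial'F')^{\tp}+\theta(\partial\partial'F).
\end{gather*}
Thus there is $t=(1-o(1))d$ such that, with $\fa=\{f\in\Omega(z):v(f)\ge t\}$,
\begin{gather}
 \theta(\partial F)\in\fa\quad\text{and}\quad(\partial F')B(\partial'F')^{\tp}\in\Lambda+\fa\quad\text{for all }\partial,\partial'\in\cD.\label{eq:second}
\end{gather}
By \eqref{eq:tangent}, the first inclusion gives
\begin{gather}
 \dim(\Lambda+\fa)/\fa\le\cd F+o(D)\le(1+o(1))D.\label{eq:upper}
\end{gather}

\emph{Step 3: a lower bound for $\Lambda$.} The space $\cD F'$ has codimension $o(D)$ in $S_d^N$. So it contains $U\oplus\cdots\oplus U$ for some $U\subset S_d$ of codimension $o(D)$. We claim that the span $U\cdot U$ of all products has codimension $o(D)$ in $S_{2d}$. For fixed $\eta>0$, a monomial of degree $2d$ in $x_0,\ldots,x_N$ with all exponents $\ge\eta d$ is a product of two monomials of degree $d$ in at least $c(\eta)D$ ways, where $c(\eta)>0$. In one of these products, both factors are initial monomials of $U$. Letting $\eta\to0$ proves the claim.

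Suppose that an entry $\beta$ of $B$ satisfies $v(\beta)/d\to\sigma\in[0,1)$. By \eqref{eq:second}, $\beta\,U\cdot U\subset\Lambda+\fa$. Consider the natural map from $(\Lambda+\fa)/\fa$ to $\Omega(z)/\{v\ge v(\beta)\}$. Its image contains the image of $S_d$, and its kernel contains the image of $\beta\,U\cdot U$. Therefore
\begin{align*}
 \dim(\Lambda+\fa)/\fa&\ge\chi_v\bigl(d,v(\beta)\bigr)+\chi_v\bigl(2d,t-v(\beta)\bigr)-o(D)\\
 &\ge\Bigl(\Theta(\sigma)+2^N\Theta\Bigl(\frac{1-\sigma}{2}\Bigr)-o(1)\Bigr)D.
\end{align*}
By Lemma \ref{th:profile}(ii), $\Theta(\sigma)+2\Theta((1-\sigma)/2)>1$. This contradicts \eqref{eq:upper}, so $B\approx0$.
\end{proof}

\begin{corollary}\label{th:structure}
Suppose that $\cd F\le(1+o(1))D$. The following hold for large $d$.
\begin{enumerate}[(i)]
\item If $N\ge1$ and $J_F=0$, then $F_0,\ldots,F_N$ are linearly dependent.
\item If $N\ge2$ and $F\in Z_{d,n}(\Omega)$, then $F$ is stable. Moreover, there are nonzero linear forms $x,y$ such that $x^{d-o(d)}$ divides $y\circ F$.
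\end{enumerate}
\end{corollary}

\begin{proof}
(i) For $N=1$ this is the Wronskian criterion. For $N\ge2$, apply Proposition \ref{th:relation} to $v=\frac1N\ord_p$, where $p$ is any point. The resulting form of degree $d$ has multiplicity $\ge(N-o(1))d>d$ at $p$, so it is zero.

(ii) By Lemma \ref{th:jac}, Proposition \ref{th:relation} applies for a suitable $v$. Some component $F_i$ has $\cd F_i=o(D)$, so $\lambda(F)=o(d)$ by Corollary \ref{th:tame}. Hence $F$ is stable by \eqref{eq:null}. The second assertion follows from (V4).
\end{proof}

\section{Proof of Theorem \ref{th:main}(i)}\label{sec:nil}

In this section we also allow $N=0$ and $n=1$ in \eqref{eq:c}. For $N\ge1$ and $n\ge2$, the pairs $(N,n)$ and $(N-1,n-1)$ have the same $r$, and
\begin{gather}
 c_{N,n}=D-N+c_{N-1,n-1},\qquad c_{N-1,n-1}=O(d^{N-1})=o(D).\label{eq:rec}
\end{gather}

\begin{lemma}\label{th:families}
The sets $G\cdot T_r$ and $G\cdot Y$ are closed and irreducible, of codimensions $c_{N,n}$ and $c_{N,N+1}-1$ respectively. Moreover $G\cdot T_r\subset I_{d,n}$.
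\end{lemma}

\begin{proof}
A map $F\in T_r$ satisfies $F(E_j)\subset E_{j-1}$ for $j>r$, and $F(E_r)=0$. So $F^{N+1-r}=0$, and hence $F^n=0$.

The space $T_r$ has codimension $(r+1)D_r+\sum_{i>r}D_i$. It is preserved by the stabilizer of the flag $E_r\subset\cdots\subset E_N$, and the corresponding flag variety is projective of dimension $\sum_{i>r}i$. For general $F\in T_r$ and $j>r$, the set $F(E_j)$ spans $E_{j-1}$, as one sees by taking $F_i=x_jx_i^{d-1}$ for $i<j$. So a general $F$ determines the flag. This proves the assertions on $G\cdot T_r$.

The space $Y$ is preserved by the stabilizer of the full flag. So $G\cdot Y$ is closed and irreducible, of dimension at most $\dim G\cdot T_0+1$. It contains $G\cdot T_0$ strictly, because no iterate of $(0,\ldots,0,x_N^d)$ vanishes.
\end{proof}

Theorem \ref{th:main}(i) follows by applying the next proposition to generic points.

\begin{proposition}\label{th:nondom}
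Fix $N\ge0$, and let $d$ be large. Let $n\ge1$, and let $F\in V_d(\Omega)$ satisfy $\cd F\le c_{N,n}$. Suppose either that $F^n=0$, or that $N\ge1$, $n\ge2$, $J_F=0$ and $F^n$ is null. Then $F\in(G\cdot T_r)(\Omega)$.
\end{proposition}

\begin{proof}
We use induction on $N$. If $N=0$ or $n=1$, then $F=0$. Otherwise $J_F=0$ and $F^n$ is null under either hypothesis. By \eqref{eq:rec} and Corollary \ref{th:structure}(i), the $F_i$ are linearly dependent. After a conjugation of transcendence degree $\le N$, we have $F_N=0$. Then $F'=(F_0,\ldots,F_{N-1})$ satisfies
\begin{gather*}
 \cd F'\le c_{N,n}+N-D=c_{N-1,n-1}=o(D).
\end{gather*}
Let $h$ be the restriction of $F$ to $E_{N-1}$, a self-map of $E_{N-1}$. Then $\cd h\le c_{N-1,n-1}$ and $F^n=(h^{n-1}\circ F',0)$.

Put $\hat F=(F',x_0^d+\cdots+x_N^d)$. Apply Corollary \ref{th:tame} to $\hat F$, with the Fermat form placed first. This form is smooth, so $\lambda(J_{\hat F})=o(d)$. If $h^{n-1}$ had a nonzero component $P$, then \eqref{eq:push} for $\hat F$ and (V1) would give, for every $v$,
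\begin{gather*}
 v(F^n)\le v(P\circ\hat F)\le d^{n-1}\bigl(A(v)+v(J_{\hat F})\bigr)=o(d^n)A(v).
\end{gather*}
This contradicts \eqref{eq:null}. So $h^{n-1}=0$. By induction, a conjugation of $x_0,\ldots,x_{N-1}$ brings $h$ into the space $T_r$ for $N-1$. The same conjugation brings $F$ into $T_r$.
\end{proof}

\section{Proof of Theorem \ref{th:main}(ii) and (iii): the dominant maps}\label{sec:dom}

\begin{proposition}\label{th:dom}
Fix $N\ge2$, and let $d$ be large. Let $n\ge2$, and let $F\in Z_{d,n}(\Omega)$ satisfy $J_F\ne0$ and $\cd F\le c_{N,n}$. Then $n>N+1$. If moreover $\cd F<c_{N,n}$, then $F\in(G\cdot Y)(\Omega)$.
\end{proposition}

\begin{proof}
By Corollary \ref{th:structure}(ii), there are nonzero linear forms $x,y$ with
\begin{gather*}
 y\circ F=x^{d-s}Q,\qquad x\nmid Q,\qquad s=\deg Q=o(d).
\end{gather*}
In particular $\cd(y\circ F)=D-o(D)$. Complete $y$ to a basis $y,y_1,\ldots,y_N$ of $S_1$. Corollary \ref{th:tame} applies to $y_1\circ F$ and to $(y\circ F,y_1\circ F,\ldots,y_N\circ F)$. Hence there is a positive $\varepsilon=o(1)$ such that $s\le\varepsilon d$ and, for every $v$,
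\begin{gather}
 v(F)\le\varepsilon dA(v),\qquad A(v')-v'(y)\le A(v)+v(J_F)-v(y\circ F)\le\varepsilon dA(v).\label{eq:eps}
\end{gather}
Here the middle inequality comes from \eqref{eq:push}.

\smallskip
\emph{Step 1: the hyperplane $\{x=0\}$ is invariant.} Let $\kappa_j\le d^j$ be the largest integer such that $y^{\kappa_j}$ divides every component of $F^j$. We have $v'(y)\le v(y\circ F)\le dv(x)+sA(v)$. So \eqref{eq:push}, \eqref{eq:adj} and \eqref{eq:eps} give
\begin{gather}
 \begin{aligned}
 v(F^{j+1})=v'(F^j)+d^jv(F)&\le\kappa_jv'(y)+2\varepsilon d^{j+1}A(v)\\
 &\le d\kappa_jv(x)+3\varepsilon d^{j+1}A(v).
 \end{aligned}\label{eq:iter}
\end{gather}
Take $j=n-1$. Since $v(x)\le A(v)$, \eqref{eq:null} shows that, for large $d$,
\begin{gather}
 \kappa_{n-1}\ge d^{n-1}/(N+2).\label{eq:kappa}
\end{gather}
If $x$ and $y$ were not proportional, then \eqref{eq:iter} for $j=n-2$ and $v=\ord_{\{y=0\}}$ would give $\kappa_{n-1}\le3\varepsilon d^{n-1}$, a contradiction. So, after a conjugation of transcendence degree $\le N$, we have $x=y=x_N$ and $F_N=x^{d-s}Q$. By \eqref{eq:rec}, $F'=(F_0,\ldots,F_{N-1})$ now satisfies
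\begin{gather}
 \cd F'\le c_{N-1,n-1}+\binom{s+N}{N}.\label{eq:budget}
\end{gather}
This inequality is strict if the original $F$ had $\cd F<c_{N,n}$. The map $F$ restricts to a self-map $h$ of $E_{N-1}$, and $h^{n-1}=0$ because $\kappa_{n-1}>0$.

\smallskip
\emph{Step 2: the orbit of this hyperplane.} Put $u_0=\ord_{\{x=0\}}$ and $u_{j+1}=u_j'$, and set
\begin{gather*}
 a_j=u_j(x),\qquad b_j=A(u_j)-a_j,\qquad\beta_j=u_j(F).
\end{gather*}
Then $a_0=1$ and $b_0=0$. By \eqref{eq:push}, \eqref{eq:adj} and \eqref{eq:eps},
\begin{gather*}
 a_{j+1}=(d-s)a_j+u_j(Q)-\beta_j,\qquad0\le u_j(Q)\le sb_j,\qquad\beta_j,\,b_{j+1}\le\varepsilon d(a_j+b_j).
\end{gather*}
If $b_j\le3\varepsilon a_j$, these give $a_{j+1}\ge(1-3\varepsilon)da_j$ and $b_{j+1}\le2\varepsilon da_j\le3\varepsilon a_{j+1}$. By induction, for all $j$,
\begin{gather}
 b_j\le3\varepsilon a_j\quad\text{and}\quad a_j\le(d-s/2)^j.\label{eq:ab}
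\end{gather}
Iterating \eqref{eq:push} and using \eqref{eq:kappa}, we also get
\begin{gather}
 \sum_{j=0}^{n-2}\frac{\beta_j}{d^{j+1}}=\frac{\kappa_{n-1}}{d^{n-1}}\ge\frac1{N+2}.\label{eq:sum}
\end{gather}
Each summand is at most $2\varepsilon$. Hence $n\to\infty$, and in particular $n>N+1$.

\smallskip
\emph{Step 3: if $s\ge1$, then $(\cd F_0)/s^N\to\infty$.} By \eqref{eq:ab}, $\sum_ja_j/d^{j+1}\le2/s$. Put $\eta=1/(8N+16)$. By \eqref{eq:sum}, $\beta_j\ge4\eta sa_j$ for some $j$. The valuation $v=u_j/A(u_j)$ then satisfies
\begin{gather*}
 A(v)=1,\qquad v(x)=1-o(1),\qquad v(F)\ge(4-o(1))\eta s.
\end{gather*}
In a standard chart meeting the center of $v$, the form $x$ gives one of the coordinates $z_i$. So Lemma \ref{th:der}(i) yields $v(\partial F_0)\ge3\eta s$ for all $\partial\in\Der_k\Omega$. Hence $\cd F_0\ge\chi_v(d,3\eta s)$.

Fix an integer $m\ge2$, so that $ms\le d$ for large $d$. Consider the forms of degree $ms$ that have degree $\le\eta s$ in $x$. By \eqref{eq:adj}, each nonzero such form has valuation at most $\eta s+ms\cdot o(1)<3\eta s$. Counting monomials, we get
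\begin{gather*}
 \cd F_0\ge\chi_v(ms,3\eta s)\ge\eta s\cdot\frac{((m-1)s)^{N-1}}{(N-1)!}.
\end{gather*}
Since $N\ge2$ and $m$ is arbitrary, the claim follows. The same argument applies after any further conjugation of $x_0,\ldots,x_{N-1}$.

\smallskip
\emph{Step 4: $s=0$.} Suppose that $s\ge1$. We show by descending induction on $j=N-1,\ldots,0$ that, after a conjugation of $x_0,\ldots,x_{N-1}$, the form $F_i$ vanishes on $E_i$ for all $j<i<N$. For $j=N-1$ there is nothing to prove.

Assume the assertion for $j$. Then $\cd F_i\ge D_i$ for $j<i<N$. Since $n>N+1$, we have $c_{N-1,n-1}\le\sum_{i<N}D_i$. Conjugations change $\cd$ by $O(1)$, so \eqref{eq:budget} gives
\begin{gather*}
 \cd F_0\le\cd(F_0,\ldots,F_j)\le D_0+\cdots+D_j+O(s^N).
\end{gather*}
By Step 3, this forces
\begin{gather}
 s^N=o(D_j).\label{eq:s}
\end{gather}
If $j\ge1$, the restriction of $F$ to $E_j$ is therefore a self-map of $E_j$ with $\cd\le(1+o(1))D_j$. Its $(n-1)$th iterate is zero, so its Jacobian vanishes. By Corollary \ref{th:structure}(i) for $\bP^j$, its components are linearly dependent. After a conjugation of $x_0,\ldots,x_j$, the form $F_j$ vanishes on $E_j$. This is the assertion for $j-1$.

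For $j=0$, \eqref{eq:s} is absurd, because $D_0=1$. So $s=0$, and $F_N$ is a multiple of $x_N^d$.

\smallskip
Finally, suppose that the original $F$ had $\cd F<c_{N,n}$. The strict form of \eqref{eq:budget} gives $\cd h\le\cd F'\le c_{N-1,n-1}$. By Proposition \ref{th:nondom}, a conjugation of $x_0,\ldots,x_{N-1}$ brings $h$ into the space $T_0$ for $N-1$. It then brings $F$ into $Y$.
\end{proof}

\section{Proof of Theorem \ref{th:main}(ii) and (iii): the threshold}\label{sec:threshold}

\begin{proposition}\label{th:threshold}
Let $N\ge2$, $d>(N+1)^2$ and $n\ge2$. Then $Y\subset Z_{d,n}$ if and only if $(N+1)e_n\le Nd^n$.
\end{proposition}

\begin{proof}
Define $e_{j,i}$ for $j\ge0$ and $0\le i\le N$ by $e_{j,N}=0$ and
\begin{gather*}
 e_{0,i}=1,\qquad e_{j+1,i}=(d-1)e_{j,0}+e_{j,i+1}\qquad(i<N).
\end{gather*}
Unwinding this recursion gives \eqref{eq:e} for $e_{j,0}$, so $e_{j,0}=e_j$. By induction on $j$, we have $e_{j,i}\ge e_{j,i+1}$, with equality exactly when $i+j<N-1$.

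Let $F\in Y$ with $F_N=x_N^d$; the scalar multiples of such maps are dense in $Y$. Setting $x_N=1$ gives a polynomial self-map $f$ of $\bA^N$. Write $f^j_i$ for the components of $f^j$. For $i<N$, every monomial of $F_i$ involves one of $x_{i+1},\ldots,x_N$. So $\deg f^j_i\le e_{j,i}$ by induction. Hence $x_N^\kappa$ divides $F^n$, where $\kappa:=d^n-e_n$.

If $(N+1)e_n\le Nd^n$, then $(N+1)\kappa\ge d^n$. For $w=(-1,\ldots,-1,N)$, every monomial of $F^n$ then has weight $\ge0$, and the last component $x_N^{d^n}$ has weight $>N$. By \eqref{eq:HM}, $F^n$ is null.

Now suppose that $(N+1)\kappa\le d^n-1$. Let $g$ be a general form of degree $d-1$ in $x_0,\ldots,x_{N-1}$, and take
\begin{gather*}
 F=(x_1g,\ldots,x_Ng,x_N^d)\in Y,\qquad f=(x_1g,\ldots,x_{N-1}g,g).
\end{gather*}
We show that $F^n$ is not null.

First, $\deg f^j_i=e_{j,i}$ for this map. For the induction step it is enough to check that $\deg(g\circ f^j)=(d-1)e_j$. If $j\ge N-1$, the component $f^j_0$ has strictly larger degree than the others, and $x_0^{d-1}$ occurs in $g$. If $j<N-1$, the components of largest degree are $f^j_i=x_{i+j}\prod_{l<j}g\circ f^l$ for $i\le N-1-j$, and $g(x_j,\ldots,x_{N-1},0,\ldots,0)\ne0$. In neither case does the leading term cancel.

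So the first component of $F^n$ is $x_N^\kappa P_1$, where the restriction $p$ of $P_1$ to $H=\{x_N=0\}$ is the leading form of $f^n_0$. Next we bound $\lambda(p)$. We have $J_f=\pm g^{N-1}\partial g/\partial x_0$, which has multiplicity $\le N$ at every point of $\bA^N\setminus\{0\}$. The components of $f$ are homogeneous and algebraically independent. Hence $p=P\circ f$, where $P$ is the leading part of $f^{n-1}_0$ for the weights $(d,\ldots,d,d-1)$. In particular $\deg P\le d^{n-1}$. For every divisorial valuation $u$ with center on $\bA^N\setminus\{0\}$, (V1) and (V5) give
\begin{gather*}
 u(p)\le d^{n-1}A(f_*u)=d^{n-1}\bigl(A(u)+u(J_f)\bigr)\le(N+1)d^{n-1}A(u).
\end{gather*}
The projection $\bA^N\setminus\{0\}\to H$ is smooth and surjective. So
\begin{gather*}
 \lambda(p)\le(N+1)d^{n-1}\le\frac{d^n-1}{N+1}.
\end{gather*}
If $H$ contains the center of a valuation $v$, then (V2) gives
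\begin{gather*}
 v(F^n)\le\kappa v(x_N)+\lambda(p)\bigl(A(v)-v(x_N)\bigr)\le\frac{d^n-1}{N+1}A(v).
\end{gather*}
Otherwise $v(F^n)\le v(x_N^{d^n})=0$. By \eqref{eq:null}, $F^n$ is not null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii) and (iii)]
Let $d$ be large. By Lemma \ref{th:families}, $\codim Z_{d,n}\le c_{N,n}$. Let $W$ be a component of $Z_{d,n}$ with $\codim W\le c_{N,n}$. Apply Proposition \ref{th:nondom} or Proposition \ref{th:dom} to its generic point. If $n\le N+1$, we get $W=G\cdot T_r$. If $\codim W<c_{N,n}$, we get $n>N+1$ and $W\subset G\cdot Y$, so $W=G\cdot Y$ by Lemma \ref{th:families}. By Proposition \ref{th:threshold}, $G\cdot Y\subset Z_{d,n}$ if and only if $(N+1)e_n\le Nd^n$. By \eqref{eq:runs}, this inequality forces $n\ge d^N/(N+1)>N+1$. All the assertions on $Z_{d,n}$ follow.

Every component $W$ of $Z_{d,n}$ is a $G$-invariant cone. If $\codim W\le c_{N,n}+\dim G$, its generic point is stable by Corollary \ref{th:structure}(ii). Then $q(W\cap V_d^{\sst})$ has the same codimension as $W$. For any other component, the image has codimension at least $\codim W-\dim G>c_{N,n}$. By Theorem \ref{th:indet}, $\codim I(\Phi_{d,n})=\codim Z_{d,n}$. This proves (ii).

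The number \eqref{eq:KN} is $c_{N,N+1}-1$, and $c_{N,n}\ge c_{N,N+1}$ because $T_r\subset T_0$. If $(N+1)e_n>Nd^n$, both codimensions in (iii) are at least $c_{N,n}$, by (ii). Otherwise the generic point of $G\cdot Y$ is stable and has a nonzero null $n$th iterate, so it lies in $C_{d,n}$. Both codimensions then equal $c_{N,N+1}-1$.
\end{proof}

\section{Proofs of Proposition \ref{th:small} and Theorem \ref{th:line}}\label{sec:line}

From now on, $k$ has any characteristic.

\subsection{Proof of Proposition \ref{th:small}}

Consider the maps $F$ that take values in $E_{N-2}$ and vanish on $E_{N-2}$. They satisfy $F^2=0$ and form a linear space of codimension $2D_N+(N-1)D_{N-2}$. The image of a general such map spans $E_{N-2}$; take $F_i=x_Nx_i^{d-1}$ for $i\le N-2$. Moving $E_{N-2}$ in its Grassmannian therefore lowers the codimension by $2(N-1)$. Since $c_{N,2}=D_N+ND_{N-1}-N$, we obtain
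\begin{align*}
 \codim I_{d,2}-c_{N,2}&\le D_N+(N-1)D_{N-2}-ND_{N-1}-(N-2)\\
 &=\frac{d\bigl(d-(N-1)^2\bigr)}{N(d+N-1)}D_{N-1}-(N-2),
\end{align*}
which is negative. \qed

\subsection{Proof of Theorem \ref{th:line}}

Let $\delta_a(F)$ be the depth of $a\in\bP^1$, and let $m_a(g)$ be the local degree of $g$ at $a$. We use the following facts; see \cite[\S\S2--3]{DeMarcoJAMS} and \cite[\S3]{KN}, and \cite[\S\S1--3]{Okuyama} for arbitrary $k$.

A nonzero $F\in V_d$ is unstable if and only if some point $a$ \emph{destabilizes} it. This means that $\delta_a(F)>(d+1)/2$, or that $\delta_a(F)\ge d/2$ and $g(a)=a$. The map is stable if and only if all depths are $\le d/2$ and the depths of the fixed points of $g$ are $<(d-1)/2$. If $\deg g\ge1$, then $F^n$ induces $g^n$, and
\begin{gather}
 \delta_a(F^n)=\sum_{j=0}^{n-1}d^{n-1-j}\,m_a(g^j)\,\delta_{g^j(a)}(F).\label{eq:depth}
\end{gather}
If moreover $a$ destabilizes $F^n$, then $2\delta_a(F)+m_a(g)>d$ by \cite[Lemma 3.1]{Okuyama}.

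Let $\Sigma(e,\delta,m)$ be the set of pairs $([F],a)$ with $\deg g=e\ge1$, $\delta_a(F)=\delta$ and $m_a(g)=m$. By \cite[Lemma 4.1]{Okuyama}, the pairs $(g,a)$ with $\deg g=e$ and $m_a(g)=m$ form an irreducible variety of dimension $2e+3-m$, on which no equation $g^p(a)=a$ holds identically. So $\Sigma(e,\delta,m)$ is irreducible, and
\begin{gather*}
 \dim\Sigma(e,\delta,m)=d+2-i-l,\quad\text{where } i:=2\delta+m-d-1\text{ and }l:=d-e-\delta\ge0.
\end{gather*}

\emph{The listed sets.} For $m\ge2$, the set $X_m$ is parametrized by a bundle over $\bP^1$ whose fiber is open in a projective space of dimension $2e+1-m=d$. The set $X_0$ is parametrized by an open subset of $\bP^1\times\Rat_{(d-1)/2}$. The set $W_p$ corresponds to an open subset of the hypersurface $g^p(a)=a$ in $\Sigma(d/2,d/2,1)$. This gives the assertions on dimension and irreducibility.

The points of all $X_m$, and of $W_p$ for $p\ge2$, are semistable. On $X_m$ with $m\ge2$, \eqref{eq:depth} gives
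\begin{gather*}
 \delta_a(F^n)=\frac{d+1-m}{2}\cdot\frac{d^n-m^n}{d-m},
\end{gather*}
which is $\ge d^n/2$ if and only if $(d+1-m)m^n\le d^n$. On $X_0$ we have $\delta_a(F^n)\ge d^{n-1}(d+1)/2>(d^n+1)/2$. On $W_p$ with $p<n$ we have $\delta_a(F^n)\ge d^n/2+1$. On $W_n$ we have $\delta_a(F^n)=d^n/2$ and $g^n(a)=a$. So the sets in (a) and (b) lie in $\bP(C_{d,n})$.

\smallskip
\emph{The remainder.} The locus $\deg g=0$ is irreducible of dimension $d+1$. At its general point, the holes of $F^n$ have depth $d^{n-1}\le d^n/2$ and are not fixed. So this locus meets $\bP(C_{d,n})$ in dimension $\le d$.

Now let $([F],a)\in\Sigma(e,\delta,m)$, where $F\in C_{d,n}$ and $a$ destabilizes $F^n$. Then $i\ge0$, and we may assume that $i+l\le1$.

Suppose that $i+l=1$. Outside a subset of dimension $\le d$, none of $g(a),\ldots,g^n(a)$ is a hole or equals $a$. Then $\delta_a(F^n)=d^{n-1}\delta$, so $\delta>d/2$. This forces $i=m=1$, $l=0$ and $\delta=(d+1)/2$. Thus $[F]\in X_0$.

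Suppose that $i=l=0$. Then $a$ is the only hole, and $1\le\delta\le d/2$. By \eqref{eq:depth}, $a$ must be periodic, of some exact period $p\le n$. If $m=1$, then $[F]\in W_p$, and $p\ge2$ because $F$ is semistable. If $m\ge2$ and $p=1$, then $[F]$ lies in one of the sets in (a).

It remains to treat $m\ge2$ and $p\ge2$, in which case $d\ge3$. Put $b=g(a)$ and $\mu=m_b(g^{p-1})$. By \eqref{eq:depth},
\begin{gather*}
 \frac12\le\frac{\delta_a(F^n)}{d^n}<\frac{\delta/d}{1-m\mu/d^p},
 \qquad\text{so}\qquad\frac{\mu}{d^{p-1}}>\frac{m-1}{m}\ge\frac12.
\end{gather*}
All local degrees of $g$ are at most $d-1$. So $m':=m_b(g)$ exceeds $d/2$. Either $m'\ge3$, or else $m'=2$, $d=3$ and $p=2$.

Put $c=g(b)$, so that $c\ne b$. For fixed $a,b,c$, choose a target coordinate in which $b=0$ and $c=\infty$. The conditions at $a$ and $b$ are then $m$ independent linear conditions on the numerator of $g$ and $m'$ on its denominator. So these pairs form a set of dimension at most $3+(2e+1-m-m')=d+3-m'$, and one less if $c=a$. In both cases the dimension is $\le d$. This proves the decomposition.

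\smallskip
\emph{The components in moduli.} Let $d$ be odd. The image of $I_{d,n}\cap V_d^{\sst}$ has dimension $\le d-3$ by \cite[Lemma 7.1]{Okuyama}. The non-stable points of $C_{d,n}$ map to a single point by \cite[Lemma 5.1]{Okuyama}. On the stable locus of $\bP(V_d)$, the fibers of the quotient map are orbits of dimension $3$. The sets $X_m$ are disjoint and invariant. Their points are stable if $m\ge4$, and not stable if $m\in\{0,2\}$. By Theorem \ref{th:indet}, the components of $I(\Phi_{d,n})$ of dimension $d-2$ are therefore the closures of the images of the sets in (a) with $m\ge4$, and these closures are distinct. \qed

\appendix
\section*{Appendix: Indeterminacy in every dimension}

We use the following lemma of Okuyama \cite[Lemma A.1]{Okuyama}. Consider a rational map $\Proj R\dashrightarrow\Proj R'$ induced by a homomorphism of finitely generated graded domains with $R_0=R'_0=k$, which multiplies degrees by a fixed positive integer. If its base locus has codimension $\ge2$, then the base locus is the indeterminacy locus. For $N=1$, this hypothesis is checked in \cite{Okuyama} through the dimension computations. We check it for every $N$ with a single example.

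\begin{proof}[Proof of Theorem \ref{th:indet}]
The base loci of $\Psi_{d,n}$ and $\Phi_{d,n}$ are $\bP(I_{d,n})$ and $q(Z_{d,n}\cap V_d^{\sst})$. The preimage of the latter under $q$ is $Z_{d,n}\cap V_d^{\sst}$, because $Z_{d,n}$ is defined by invariants.

The resultant $\Res$ is a $G$-invariant. Its zero set consists of the $F$ that have a zero in $\bP^N$. This set is irreducible, being the image of a vector bundle over $\bP^N$. If $\Res F\ne0$, then $\Res F^n\ne0$. So $I_{d,n}\subset Z_{d,n}\subset\{\Res=0\}$, and each base locus lies in an irreducible proper closed subset. It therefore suffices to find $F\notin Z_{d,n}$ with $\Res F=0$. Such an $F$ is automatically semistable.

Take
\begin{gather*}
 F=(x_0^{d-1}x_1,\ x_0x_1^{d-1},\ x_2^d,\ldots,x_N^d).
\end{gather*}
It vanishes at $(1,0,\ldots,0)$. The product of the components of $F^n$ is $(x_0\cdots x_N)^{d^n}$.

Suppose that $F^n$ is null. By \eqref{eq:HM}, there are a basis $y_0,\ldots,y_N$ of $S_1$ and weights $w_j$ with sum $0$ such that $\nu(y_j\circ F^n)>w_j$ for all $j$. Here $\nu$ is the least weight of a monomial in the variables $y_j$. It follows that $\nu(x\circ F^n)>\nu(x)$ for every nonzero linear form $x$. Summing over $x=x_0,\ldots,x_N$ gives $d^n\sum_i\nu(x_i)>\sum_i\nu(x_i)$, so $\sum_i\nu(x_i)>0$. On the other hand, a nonzero term in the determinant of the change of basis shows that $\sum_i\nu(x_i)\le\sum_jw_j=0$. This is a contradiction.
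\end{proof}

\end{document}
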